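\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}

\begin{center}
{\Large\textbf{The Skew Cylinders Problem:\\[.2em] a Double Twist Approach}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Benjamini, Shamov and Weiss asked whether there is a minimal dynamical system made of packings of $\R^3$ by congruent infinite cylinders, no two of them parallel. We construct one in which, moreover, the directions of the cylinders are asymptotically uniformly distributed in every large ball. We also find a random packing by pairwise skew cylinders, invariant under all isometries and mixing under translations, of density
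\[ \frac{45}{364\,\zeta(3)}\approx 0.1028 . \]
\end{abstract}

\section{Introduction}

Can congruent infinite cylinders, no two of them parallel, be packed so that the packing looks alike in all parts of space?

A precise form of this question was posed by I.~Benjamini, A.~Shamov and B.~Weiss \cite{BSW}. Give the set of packings by cylinders of a fixed radius the topology of convergence on bounded sets. A non-empty closed invariant set of packings is \emph{minimal} if it contains no smaller such set. The empty packing alone is a trivial example. They ask whether there is a non-trivial minimal set in which no packing has two parallel axes.

Without the condition on the axes, the densest packing is the parallel hexagonal bundle, of density $\pi/\sqrt{12}$ \cite{BK}. K.~Kuperberg \cite{Ku} found a non-parallel packing of density $\pi^2/576$. This value was improved by Graf and Paukowitsch \cite{GP} and raised to $1/2$ by Ismailescu and Laskawiec \cite{IL}. Eliyahu \cite{El} reached the upper density $\pi/\sqrt{12}$. These densities are measured in balls with a fixed center. As noted in \cite{BSW}, such results do not answer the question, since limits of translates of a packing may be empty or may contain parallel cylinders.

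One can ask for more, namely that all directions occur with equal frequency. Experience with finite rods suggests that this should fail, since the observed density of disordered thin rods is inversely proportional to their length \cite{Ph}. On the other hand, Kallenberg \cite{Ka} showed that a lattice in the space of positions and slopes gives a stationary process of non-parallel lines in the plane which is not a mixture of Poisson processes. His construction is the closest to ours that we know of. In space, however, the lines must also be kept apart.

For this we use twisted bundles, which resemble the deformation with which O.~Ogievetsky and S.~Shlosman \cite{OS} unlocked six parallel cylinders around a ball. They twist the parallel bundle while keeping a dihedral symmetry, and choose variables in which the squared distances become rational and can be treated exactly. Twisted bundles also appear in \cite{IL}. A single twist cannot be homogeneous, since the slopes grow with the distance from its axis. We therefore superpose a right-handed twist and a left-handed one. The slopes can then compensate each other, while the numerator of each distance becomes an integer which cannot vanish.

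This already answers the question of \cite{BSW}, by an explicit packing (Proposition \ref{explicit}). To reach all directions we move such arithmetic configurations by the full group of the distance numerator. We obtain a minimal set with uniformly distributed directions, and an isotropic mixing random packing of density
\begin{equation}\label{delta}
\delta=\frac{45}{364\,\zeta(3)} .
\end{equation}
We know of no earlier example of either kind. The method also gives a gas of hard discs with Maxwellian velocities in which no collision ever happens, and it extends to hyperbolic space and to higher dimensions.

Several of our tools are classical. Selecting lattice points by a window is the cut-and-project method \cite{Me}. Pairwise skew subspaces coming from a division algebra are known as spreads \cite{An}. Averaging a discrete orbit over a homogeneous space goes back to Siegel \cite{Si}; see also Veech \cite{Ve}.

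Section 2 describes the space of configurations. Section 3 introduces the double twist and states the main theorem. The arithmetic is done in Section 4 and the theorem is proved in Section 5. Section 6 contains the generalizations, and Section 7 the remaining questions.

\section{The space of configurations}

Write vectors of $\R^6$ as $v=(u,m)$ with $u,m\in\R^3$, and put
\[ Q(v)=u\cdot m,\qquad \langle v,v'\rangle=u\cdot m'+u'\cdot m=Q(v+v')-Q(v)-Q(v'). \]
We call $v\neq0$ \emph{null} if $Q(v)=0$. If $v$ is null and $u\ne0$, the points $x$ with $m=x\times u$ form a line $\ell(v)$ of direction $u$. These are the Pl\"ucker coordinates; the line determines $v$ up to a factor. If $\ell(v)\ni x$ and $\ell(v')\ni x'$ are at distance $d$ and make the angle $\theta$, then
\begin{equation}\label{dist}
\langle v,v'\rangle=(x-x')\cdot(u\times u'),\qquad
|\langle v,v'\rangle|=|u|\,|u'|\,d\sin\theta .
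\end{equation}

For a family $\cL$ of lines, let $D(\cL)$ be the infimum of $d\sin\theta$ over all pairs of distinct lines of $\cL$. Our configuration space is
\[ \cP=\{\cL:\ D(\cL)\ge1\}, \]
the empty family included. The lines of $\cL\in\cP$ are pairwise non-parallel and are the axes of a packing by cylinders of diameter $1$.

We give $\cP$ the Chabauty topology of closed subsets of the manifold of lines. By (\ref{dist}), $d\sin\theta$ is a continuous function of a pair of lines, so $\cP$ is compact. The union of the closed cylinders depends continuously on $\cL$ and determines it. Thus $\cP$ is a compact invariant part of the space considered in \cite{BSW}.

Let $G$ be the identity component of the orthogonal group of $Q$. It is the simple Lie group $SO^{\circ}(3,3)$. It acts transitively on the null vectors and on the quadric $Q=1$. An isometry $x\mapsto Ax+c$ of $\R^3$ acts on Pl\"ucker coordinates by
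\begin{equation}\label{motion}
(u,m)\mapsto\bigl(Au,\ (\det A)Am+c\times Au\bigr).
\end{equation}
This map preserves $|u|$ and multiplies $Q$ by $\det A$. The rigid motions, those with $\det A=1$, form a closed subgroup of $G$.

We use three known results. A \emph{lattice} in a Lie group is a discrete subgroup of finite covolume; the quotient is given its invariant probability measure $\mu$.

\begin{itemize}
\item[(A)] The integer points of a semisimple algebraic group over $\mathbb Q$ form a lattice in its real points. For a quadratic form over $\Z[\sqrt2]$ whose Galois conjugate is positive definite, the $\Z[\sqrt2]$-points of the orthogonal group form a cocompact lattice. See \cite{BH}.
\item[(B)] If $\Gamma$ is a lattice in a connected non-compact simple Lie group $H$ with finite center, the action on $H/\Gamma$ is \emph{mixing}: $\mu(hU\cap V)\to\mu(U)\mu(V)$ as $h\to\infty$. See \cite{HM}.
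\item[(C)] Suppose also that $H/\Gamma$ is compact, and that $h\in H$ is non-central and diagonalizable over $\R$. Then the group $N=\{g:\ h^{-n}gh^{n}\to1\}$ acts minimally on $H/\Gamma$, and $\mu$ is its only invariant probability measure. See \cite{EP}.
\end{itemize}

We apply (C) in $G$ with $h(u,m)=(u/2,2m)$. Then $N$ consists of the maps $(u,m)\mapsto(u,m+Cu)$ which preserve $Q$, that is, those with $C$ antisymmetric. By (\ref{motion}), $N$ is exactly the group of translations of $\R^3$.

\section{Homogeneous configurations with $D(\cL)\ge1$}

Identify $\R^3$ with $\C\times\R$ and put $z\wedge w=\operatorname{Im}(\bar zw)$. Let $\omega=e^{i\pi/3}$, and let $E=\Z[\omega]$ be the hexagonal lattice. Consider lines $t\mapsto(z+tw,t)$ with position $z$ and slope $w$.

The parallel hexagonal bundle is $z=\alpha$, $w=0$, with $\alpha\in E$. Twisting it about the vertical axis gives $z=\alpha$, $w=i\alpha$. A larger bundle with the opposite twist is $z=\sqrt2\beta$, $w=-i\sqrt2\beta$. Their superposition is
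\begin{equation}\label{twist}
z=\alpha+\sqrt2\,\beta,\qquad w=i(\alpha-\sqrt2\,\beta),\qquad \alpha,\beta\in E .
\end{equation}
The mixed terms cancel in
\begin{equation}\label{norm}
z\wedge w=|\alpha|^2-2|\beta|^2 .
\end{equation}
We keep the lines for which the two twists nearly compensate, and rescale:
\[ \cL_0=\Bigl\{\,t\mapsto\bigl(\sqrt2(z+tw),\,t\bigr)\ :\ (z,w)\text{ as in (\ref{twist})},\ |w|^2\le\tfrac12\Bigr\}. \]
This family has the dihedral symmetry generated by the rotation through $60^\circ$ about the vertical axis and the half-turn $(z,t)\mapsto(\bar z,-t)$. We shall see that $\cL_0\in\cP$ and that it has no large holes. Its directions, however, lie within $45^\circ$ of the vertical. Our main result removes this restriction.

For a Borel set $\Omega$ of unoriented directions, $|\Omega|$ denotes its uniform measure, normalized to total mass $1$.

\begin{theorem}\label{main}
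There is a minimal set of non-empty packings by congruent, pairwise non-parallel cylinders. Moreover:

\medskip
\textbf{i.} There are $\cL\in\cP$ and $\delta_0>0$ with the following properties. The closure of the set of translates of $\cL$ is minimal under translations, carries exactly one translation-invariant probability measure, and is invariant under all rigid motions. If $|\partial\Omega|=0$, the cylinders with directions in $\Omega$ fill the fraction $\delta_0|\Omega|+o(1)$ of a ball of radius $R\to\infty$, uniformly in the center of the ball.

\medskip
\textbf{ii.} There is a random $\cL\in\cP$ whose law is invariant under all isometries and mixing under translations, such that for every $\Omega$ the cylinders with directions in $\Omega$ almost surely have density $\delta|\Omega|$, with $\delta$ given by (\ref{delta}).
\end{theorem}

The set in \textbf{i} is also minimal under rigid motions, and its union with its mirror image is minimal under all isometries. So the answer is positive for each of the three groups.

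\section{Formulas for the double twist}

The pairs $(z,w)$ of (\ref{twist}) form a lattice $M\subset\C^2$ of covolume $(2\sqrt2)^2\cdot\frac34=6$. The integer $|r+s\omega|^2=r^2+rs+s^2$ is even only if $r$ and $s$ are both even. Hence the exponent of $2$ in a non-zero $|\alpha|^2$ is even, and (\ref{norm}) gives
\begin{equation}\label{aniso}
z\wedge w\in\Z\setminus\{0\}\qquad\text{for all }(z,w)\in M\setminus\{0\}.
\end{equation}

\begin{proposition}\label{explicit}
We have $\cL_0\in\cP$, and all points of $\R^3$ are within a bounded distance of the lines of $\cL_0$.
\end{proposition}

\begin{proof}
Describe a line of $\cL_0$ by the point $x=(\sqrt2z,0)$ and the vector $u=(w,1/\sqrt2)$, so that $|u|\le1$. For two such lines,
\[ (x-x')\cdot(u\times u')=(z-z')\wedge(w-w'). \]
By (\ref{dist}) and (\ref{aniso}), $D(\cL_0)\ge1$.

For $t\in\R$ and $\lambda>0$, the map $(z,w)\mapsto((z+tw)/\lambda,\lambda w)$ preserves volume and $z\wedge w$. The image of $M$ thus has covolume $6$ and no non-zero vector shorter than $\sqrt2$. By Minkowski's second theorem its covering radius is at most an absolute constant $R_0$. Given a point $(y,t)\in\C\times\R$, take $\lambda=\sqrt2R_0$ and approximate $(y/(\sqrt2\lambda),0)$ within $R_0$. We obtain $(z,w)\in M$ with $|w|^2\le\frac12$ and $|\sqrt2(z+tw)-y|\le2R_0^2$.
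\end{proof}

Both properties pass to limits of isometric copies of $\cL_0$. The orbit closure of $\cL_0$ is compact, so it contains a minimal set, and this proves the first sentence of Theorem \ref{main}.

\medskip
To free the construction from the vertical direction, we add two integer coordinates. Let $L\subset\R^6$ consist of the vectors
\[ u=(w,a),\quad m=(-iz,b),\qquad a,b\in\Z,\quad (z,w)\in M . \]
It is a lattice of covolume $6$, on which
\begin{equation}\label{form}
Q=ab-|\alpha|^2+2|\beta|^2 .
\end{equation}

\begin{proposition}\label{null}
If $v,v'\in L$ are null and not proportional, then $\langle v,v'\rangle$ is a non-zero integer.
\end{proposition}

\begin{proof}
It is an integer by (\ref{form}). Suppose it is zero. Then $Q$ vanishes on $\Z v+\Z v'$. This group contains a vector $e\ne0$ with $a=0$. By (\ref{aniso}), $e$ also has $\alpha=\beta=0$. Since $v$ and $v'$ are orthogonal to $e$, they both have $a=0$. By (\ref{aniso}) again, they are both proportional to $e$, a contradiction.
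\end{proof}

The $G$-orbit of $L$ is not compact, so (C) does not apply to it. For part \textbf{i} we use a second superposition. A vector $s=(u,m)$ with $u\ne0$ represents a screw motion, right- or left-handed according to the sign of $Q(s)$. Its \emph{axis} is the line $\ell(\hat s)$, where
\[ \hat s=\bigl(u,\ m-Q(s)\,u/|u|^2\bigr). \]
Taking the axis commutes with rigid motions. We add a right-handed screw $(\xi,\xi)$ and a left-handed screw $2^{1/4}(\eta,-\eta)$, with $\xi,\eta\in\Z[\sqrt2]^3$. The sum has
\[ Q=|\xi|^2-\sqrt2\,|\eta|^2 . \]
Let $\cS$ be the set of these sums for which
\[ Q=1,\qquad \xi\equiv(1,0,0),\quad \eta\equiv0 \pmod 3 . \]
It is non-empty, since we may take $\xi=(1,0,0)$ and $\eta=0$.

\begin{proposition}\label{screws}
The set $\cS$ is closed and discrete. For every $g\in G$, the axes of the vectors of $g\cS$ with $\frac12<|u|<1$ form a configuration in $\cP$.
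\end{proposition}

\begin{proof}
Let $*$ be the conjugation $\sqrt2\mapsto-\sqrt2$. Then $Q^*=|\xi^*|^2+\sqrt2|\eta^*|^2$ is a positive definite form in $(\xi^*,\eta^*)$, equal to $1$ on $\cS$. For distinct $s,s'\in\cS$ we have $Q(s-s')=9n$ with $n\in\Z[\sqrt2]$, and the triangle inequality gives $0<9n^*\le4$. Since $nn^*$ is a non-zero integer,
\[ |Q(s-s')|\ge81/4 . \]
This proves the first claim. It also gives $|\langle s,s'\rangle|=|2-Q(s-s')|>18$, and the same holds in $g\cS$. If $s,s'\in g\cS$ have $|u|,|u'|\in(\frac12,1)$, then
\[ |\langle\hat s,\hat s'\rangle-\langle s,s'\rangle|
=|u\cdot u'|\Bigl(\frac1{|u|^2}+\frac1{|u'|^2}\Bigr)\le\frac52 . \]
Now (\ref{dist}) gives $d\sin\theta\ge1$.
\end{proof}

\section{Averaging over the group $G$}

\begin{proof}[Proof of Theorem \ref{main}.i]
Let $\Gamma'$ consist of the elements of $G$ whose matrices in the coordinates $(\xi,\eta)$ have entries in $\Z[\sqrt2]$ and are congruent to the identity modulo $3$. This group preserves $\cS$, and $Y=G/\Gamma'$ is compact by (A). For $y=g\Gamma'$, let $\cL(y)$ be the configuration of Proposition \ref{screws}. The map $y\mapsto\cL(y)$ commutes with rigid motions.

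Call $y$ \emph{regular} if no vector of $g\cS$ has $|u|\in\{\frac12,1\}$. Rigid motions preserve regularity. For $s\in\cS$ the map $g\mapsto gs$ is a submersion onto the quadric $Q=1$, so preimages of sets of measure zero have measure zero. As $\cS$ is countable, almost every $y$ is regular.

The vectors with $Q=1$ and $\frac12\le|u|\le1$ whose axes meet a given closed ball form a compact set. While $g$ stays in a compact neighborhood, only finitely many vectors of $\cS$ are mapped into this set. Therefore $y\mapsto\cL(y)$ is continuous at the regular points.

Let $f_\Omega(y)=1$ if the origin lies in an open cylinder of $\cL(y)$ with direction in $\Omega$, and $f_\Omega(y)=0$ otherwise. Since the cylinders are disjoint, $\Omega\mapsto\int f_\Omega\,d\mu$ is a measure. It is invariant under rotations, so it equals $\delta_0|\Omega|$. When $\Omega$ is the set of all directions, $\{f_\Omega=1\}$ is open and non-empty. Hence $\delta_0>0$.

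Suppose $|\partial\Omega|=0$. The function $f_\Omega$ is continuous at a regular $y$ unless some axis has direction in $\partial\Omega$ or lies at distance $\frac12$ from the origin. As above, these exceptions have measure zero. So $f_\Omega$ lies between continuous functions with arbitrarily close integrals. By (C), $\mu$ is the only translation-invariant probability measure on the compact space $Y$. Consequently the averages of $f_\Omega$ over translations by $|c|\le R$ tend to $\delta_0|\Omega|$, uniformly on $Y$. This is the required density statement, for every $\cL(y)$.

Finally, let $Z\subset Y\times\cP$ be the closure of the set of pairs $(y,\cL(y))$ with $y$ regular. It is compact and invariant under rigid motions. By continuity, it has just one point over each regular $y$. A non-empty closed translation-invariant subset of $Z$ projects onto $Y$ by (C). It thus contains all points over regular $y$, and equals $Z$. Likewise, a translation-invariant probability measure on $Z$ projects to $\mu$, which determines it.

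The projection of $Z$ to $\cP$ is therefore minimal. It has only one translation-invariant probability measure, since any such measure lifts to $Z$ by averaging an arbitrary lift over large balls. By minimality, it is the closure of the translates of $\cL=\cL(y)$ for any regular $y$.
\end{proof}

We turn to part \textbf{ii}. Let $X$ be the set of lattices $gL$, $g\in G$. By (A) it has a $G$-invariant probability measure $\mu$.

This measure is also invariant under the group $\widehat G$ of linear maps which preserve $Q$ up to sign. Indeed, $L$ is preserved by $-I$, by the exchange of $a$ and $b$, and by
\[ (a,b,\alpha,\beta)\mapsto(a,-b,\alpha+2\beta,\alpha+\beta). \]
The first two maps generate the group of the four components of $O(3,3)$, and the third changes the sign of $Q$. So $\widehat G$ acts on $X$. It normalizes $G$, and hence preserves $\mu$.

Let $\sigma$ be the $G$-invariant measure on the null vectors given by
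\[ \int f\,d\sigma=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_{|Q|\le\varepsilon}f(v)\,dv . \]
Write $m=x\times u$ with $x\perp u$. The gradient of $Q$ in $m$ has length $|u|$, and the map $x\mapsto m$ multiplies areas by $|u|^2$. Therefore
\begin{equation}\label{sigma}
d\sigma=|u|\,du\,dx,\qquad u\in\R^3,\ x\in u^\perp .
\end{equation}
For $\Lambda\in X$, let $\Lambda^\circ$ be the set of its primitive null vectors.

\begin{proposition}\label{mean}
For every non-negative Borel function $f$,
\[ \int_X\sum_{v\in\Lambda^\circ}f(v)\,d\mu(\Lambda)=\kappa\int f\,d\sigma,
\qquad \kappa=\frac{90}{91\,\pi^2\zeta(3)} . \]
\end{proposition}

\begin{proof}
Let $K$ be a compact subset of $\{u\ne0\}$, and let $T\ge1$. The lines $\ell(v)$ with $v\in\Lambda^\circ\cap TK$ meet a ball which depends only on $K$. By Proposition \ref{null} and (\ref{dist}), their mutual distances are at least $c_KT^{-2}$. Each line comes from at most two vectors. Comparing the volumes of disjoint tubes around these lines in a larger ball, we get
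\begin{equation}\label{dom}
\#(\Lambda^\circ\cap TK)\le C_KT^4\qquad\text{for all }\Lambda\in X .
\end{equation}
The left side of the claimed formula thus defines a $G$-invariant measure which is finite near one null vector, and hence near all of them. An invariant Radon measure on a homogeneous space is unique up to a factor. So the formula holds with some constant $\kappa$.

To find $\kappa$ we use the following result of the circle method \cite[Theorem 5]{HB}. Let $F$ be a non-degenerate integral quadratic form in six variables, and let $f$ be smooth with compact support not containing $0$. Then
\[ \lim_{T\to\infty}T^{-4}\sum_{n\in\Z^6,\ F(n)=0}f(n/T)
=\Bigl(\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_{|F|\le\varepsilon}f\Bigr)\prod_p\sigma_p , \]
where $\sigma_p=\lim_k p^{-5k}\#\{n\bmod p^k:\ F(n)\equiv0\}$.

Apply this to the form (\ref{form}), with $f\ge0$ supported in $\{u\ne0\}$ and $\int f\,d\sigma>0$. The covolume contributes the factor $1/6$. Passing to primitive vectors by M\"obius inversion contributes $1/\zeta(4)$. Thus for every $\Lambda\in X$
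\[ T^{-4}\sum_{v\in\Lambda^\circ}f(v/T)\ \longrightarrow\ \frac{\prod_p\sigma_p}{6\,\zeta(4)}\int f\,d\sigma . \]
The left side is bounded by (\ref{dom}). Its mean over $X$ is $\kappa\int f\,d\sigma$ for every $T$, since $\sigma$ is homogeneous of degree $4$. Hence $\kappa=\prod_p\sigma_p/(6\zeta(4))$.

Let $p\ge5$. The form $|\alpha|^2-2|\beta|^2$ has square discriminant $36$, so modulo $p$ the form (\ref{form}) is a sum of three hyperbolic planes. It has $(p^3-1)(p^2+1)$ non-zero zeros, all non-singular. Hensel's lemma gives $\sigma_p=p^{-5}(p^3-1)(p^2+1)+p^{-4}\sigma_p$, where the last term counts the vectors divisible by $p$. So
\begin{equation}\label{good}
\sigma_p=\frac{1-p^{-3}}{1-p^{-2}} .
\end{equation}

Now let $p=2$ or $3$. If the exponent of $p$ in $n$ is $\nu<k$, the congruence $ab\equiv n$ has $(\nu+1)(1-1/p)p^k$ solutions modulo $p^k$. For $n\equiv0$ it has $(k(1-1/p)+1)p^k$ solutions. It follows that
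\[ \sigma_p=(1-1/p)\sum_{j\ge0}P_j , \]
where $P_j$ is the proportion of the pairs $(\alpha,\beta)$ for which $p^j$ divides $|\alpha|^2-2|\beta|^2$.

For $p=2$ the exponents of the two terms have different parity. The condition is therefore $2^{\lceil j/2\rceil}\mid\alpha$ and $2^{\lfloor j/2\rfloor}\mid\beta$. For $p=3$, a non-zero $|\alpha|^2$ equals $3^e n$ with $n\equiv1\pmod 3$, where $e$ is the exponent in $\alpha$ of the prime $1+\omega$ of norm $3$. The leading digits of the two terms cannot cancel, so the condition is that $(1+\omega)^j$ divides both $\alpha$ and $\beta$. In both cases $P_j=p^{-2j}$, and $\sigma_p=p/(p+1)$.

The values $2/3$ and $3/4$ differ from the expression (\ref{good}) by the factors $4/7$ and $9/13$. Altogether,
\[ \kappa=\frac16\cdot\frac47\cdot\frac9{13}\cdot\frac{\zeta(2)}{\zeta(3)\zeta(4)}=\frac{90}{91\,\pi^2\zeta(3)} , \]
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.ii]
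Choose $\Lambda\in X$ with law $\mu$ and put
\[ \cL=\{\ell(v):\ v\in\Lambda^\circ,\ 0<|u|\le1\}. \]
By Proposition \ref{null} and (\ref{dist}), $\cL\in\cP$. The maps (\ref{motion}) lie in $\widehat G$ and preserve $|u|$, so the law of $\cL$ is invariant under all isometries. It is mixing under translations by (B).

Each line comes from two vectors $\pm v$, and the open cylinders are disjoint. By Proposition \ref{mean} and (\ref{sigma}), the origin lies in a cylinder with direction in $\Omega$ with probability
\[ \frac\kappa2\cdot\frac\pi4\cdot|\Omega|\int_{|u|\le1}|u|\,du=\frac{\kappa\pi^2}{8}\,|\Omega|=\delta\,|\Omega| . \]
By the pointwise ergodic theorem for balls, this is almost surely the density of these cylinders.
\end{proof}

\section{Generalizations}

\subsection{Discs which never collide}

As in \cite{BSW}, read the third coordinate as time. A line $t\mapsto(z+tw,t)$ is then a particle in the plane with initial position $z$ and velocity $w$.

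\begin{proposition}\label{gas}
Let $\rho$ be a radial Borel function on the plane with
\[ 0\le\rho(w)\le\frac{\kappa}{4(1+|w|^2)^2} . \]
There is a random system of freely moving particles, of intensity $\rho(w)\,dz\,dw$, in which all velocities are distinct and any two particles are at distance at least $1$ at all times. Its law is invariant under the isometries of the plane and under time shifts, and is mixing in space and time.
\end{proposition}

In particular, $\rho$ can be a small multiple of a Maxwell density. It can also be supported in an arbitrarily thin annulus, so that the speeds are bounded and nearly equal.

\medskip
\begin{proof}
Take the random family of Theorem \ref{main}.ii. Almost surely it has no horizontal line. For each line choose the primitive vector with $u=\lambda(w,1)$, $\lambda>0$. Here $du=\lambda^2\,d\lambda\,dw$ and $dx=(\lambda/|u|)\,dz$, so $d\sigma=\lambda^3\,d\lambda\,dz\,dw$. Keep the lines with $\lambda^4\le4\rho(w)/\kappa$. By the bound on $\rho$, this condition implies $|u|\le1$. Proposition \ref{mean} gives the intensity. The selection commutes with planar isometries and time shifts, so the other properties are inherited.
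\end{proof}

\subsection{Tubes in hyperbolic space}

In $\mathbb H^3$ there is no bundle of equidistant geodesics to start from, but the construction still works. Following \cite{BR}, we define the density of an invariant random packing as the probability that it covers a given point.

\begin{proposition}
For every $r>0$ there is a random packing of $\mathbb H^3$ by tubes of radius $r$ around geodesics, invariant under the orientation-preserving isometries, of density $\delta/\cosh^2r$.
\end{proposition}

\begin{proof}
Use the Klein model in the unit ball. The orientation-preserving isometries act on Pl\"ucker coordinates by elements of $G$ which preserve
\[ \|v\|^2:=|u|^2-|m|^2=|u|^2(1-|x|^2),\qquad x\in\ell(v),\ x\perp u . \]
For random $\Lambda\in X$, take the geodesics $\ell(v)$ with $v\in\Lambda^\circ$ and $0<\|v\|^2\le1/\sinh2r$.

By Proposition \ref{null}, two of them are not coplanar, so they have a common perpendicular, of length $d$. Move it to the segment from the origin to $(0,0,\tanh d)$. Both lines become horizontal, and (\ref{dist}) gives
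\[ 1\le|\langle v,v'\rangle|\le|u|\,|u'|\tanh d=\|v\|\,\|v'\|\sinh d . \]
Hence $d\ge2r$. By Proposition \ref{mean}, the origin is covered with probability
\[ \frac\kappa2\int_{|x|\le\tanh r}\frac{\pi\,dx}{(1-|x|^2)^2\sinh^22r}
=\frac{\kappa\pi^2\sinh^2r}{2\sinh^22r}=\frac{\delta}{\cosh^2r} , \]
the integral being over a plane disc.
\end{proof}

\subsection{Higher dimensions}

Call two flats \emph{skew} if they are disjoint and have no common d irection. Two skew $j$-flats span a flat of dimension $2j+1$. This is the only obstruction to an isotropic packing.

\begin{proposition}
Let $j\ge1$ and $n\ge2j+1$. There is an almost surely non-empty random family of pairwise skew $j$-flats in $\R^n$, at mutual distances at least $1$, whose law is invariant under rigid motions and mixing under translations.
\end{proposition}

\begin{proof}
Put $k=n-j-1$, so that $n\le2k+1$. Let $\mathcal O$ be an order in a central division algebra of degree $k+1$ over $\mathbb Q$ which splits over $\R$. Such algebras exist in every degree. By (A), the group $\Gamma=SL_2(\mathcal O)$ of matrices of reduced norm $1$ is a lattice in $H=SL_{2k+2}(\R)$.

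Let $v_0$ be the exterior product of the first $k+1$ basis vectors. For $\gamma\in\Gamma$, the number $v_0\wedge\gamma v_0$ is the reduced norm of the lower left entry of $\gamma$. It is an integer, and vanishes only if that entry is zero. In that case the diagonal entries have reduced norm $\pm1$, so $\gamma v_0=\pm v_0$. Therefore
\[ |v\wedge v'|\ge1\qquad\text{for }v,v'\in g\Gamma v_0,\quad v'\ne\pm v,\quad g\in H . \]

Write $\R^{2k+2}=\R e\oplus\R^{2k+1}$. A decomposable $(k+1)$-vector not lying in $\R^{2k+1}$ has the form $v=(e+x)\wedge u$, where $u$ is a decomposable $k$-vector of $\R^{2k+1}$. It represents the $k$-flat through $x$ with direction $u$. If $v\wedge v'\neq0$, the two flats are skew, and their distance is $|v\wedge v'|/|u\wedge u'|$.

For random $g\Gamma\in H/\Gamma$, keep the vectors of $g\Gamma v_0$ with $0<|u|\le1$. Their flats are at mutual distances at least $1$. Intersect $\R^n\subset\R^{2k+1}$ with those flats which are transversal to it. This gives pairwise skew $j$-flats.

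The rigid motions of $\R^n$ form a closed subgroup of $H$ preserving $|u|$. So the law is invariant, and it is mixing by (B). Since $H$ is transitive on non-zero decomposable $(k+1)$-vectors, the family is non-empty with positive probability. By mixing, this probability is $1$.
\end{proof}

\section{Conclusion}

The question of Benjamini, Shamov and Weiss has a positive answer, even if the directions of the cylinders are required to be uniformly distributed. Isotropy is compatible with a density above one tenth.

We have not determined the largest density of an isotropic mixing packing, and we do not claim that (\ref{delta}) is optimal. The density $\delta_0$ of the minimal example is only shown to be positive.

In Proposition \ref{gas} the speeds can be confined to an arbitrarily short interval. We do not know whether they can all be equal while the directions remain distinct. The lines would then lie on a second quadric, to which our measures give no mass.

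\end{document}
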